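\documentclass[amsmath,amssymb,aps,jmp]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\hi}{\mathcal H}
\newcommand{\ki}{\mathcal K}
\newcommand{\ip}[2]{\langle {#1}|{#2}\rangle}
\newcommand{\kb}[1]{|{#1}\rangle\langle{#1}|}
\newcommand{\tr}[1]{\mathrm{tr}\left[ {#1} \right]}
\newcommand{\veps}{\varepsilon}
\newcommand{\sfq}{\mathsf{Q}}
\newcommand{\sfp}{\mathsf{P}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\bom}{{\mathbf m}}
\newcommand{\deq}[1]{\W_{\varepsilon_1}({#1},\sfq)}
\newcommand{\dep}[1]{\W_{\varepsilon_2}({#1},\sfp)}

\begin{document}

\title{The optimal error bar relation for position and momentum,\\ and its attainment by sharp observables}
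\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We determine the best possible uncertainty relation for the error bar widths of a joint measurement of position and momentum, for all observables on phase space and all confidence levels. The bound is attained even by commuting sharp observables, so the companion relation claimed for resolution widths is false. For measurements that are calibrated uniformly on all scales we prove an optimal unsharpness relation in its place.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

One reading of Heisenberg's relation $\delta q\cdot\delta p\gtrsim h$ \cite{Heisenberg27} is that it limits the accuracy with which position and momentum can be measured together. Werner \cite{Werner04} turned this into a theorem about a distance between observables, and Busch and Pearson \cite{BuPe07} adapted his method to error bars. Their main theorem states that an approximate joint observable $M$ satisfies, for $\veps_1+\veps_2<1$,
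\begin{align}
\deq{M_1}\cdot\dep{M_2}&\ge 2\pi\hbar\,(1-\veps_1-\veps_2)^2,\label{bp1}\\
\gamma_{\veps_1}(M_1)\cdot\gamma_{\veps_2}(M_2)&\ge 2\pi\hbar\,(1-\veps_1-\veps_2)^2.\label{bp2}
\end{align}
Here $\W_\veps$ is the error bar width and $\gamma_\veps$ the resolution width, both at confidence level $1-\veps$. The best constant offered in \cite{BuPe07} and in the later account \cite{BuPe14} is that of Uffink \cite{Uffink90}, which also never exceeds $2\pi\hbar$. Optimal constants have since been found for errors measured by transport distances \cite{BLW14,Werner16}, and Miyadera \cite{Miyadera11} has treated error bars in finite dimensions.

We determine exactly which values the four widths in (\ref{bp1}) and (\ref{bp2}) can take (Theorem~\ref{thm:main}). The optimal bound in (\ref{bp1}) is the Landau--Pollak constant of signal analysis \cite{LaPo61}, which diverges logarithmically as $\veps_1,\veps_2\to0$. It holds for every observable on phase space, and also for error bars whose lengths depend on the outcome. The optimal bound in (\ref{bp2}) is zero. In fact, the best possible error bars are achieved by a measurement in an orthonormal basis, whose marginals commute and are sharp (Theorem~\ref{thm:sharp}). This goes against the expectation that optimal approximators must be noncommuting and unsharp \cite{Busch07}. Unsharpness does become necessary when the calibration is required to hold uniformly on all scales, and it then obeys an uncertainty relation with the optimal constant $\hbar/2$ (Theorem~\ref{thm:noise}).

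\section{Error bars, resolution and the Landau--Pollak constant}

\subsection{Preliminaries}

We keep the notation of \cite{BuPe07}. The Hilbert space is $\hi=L^2(\R)$. The position and momentum operators $Q,P$ have spectral measures $\sfq,\sfp$, and $W(q,p)=e^{i(pQ-qP)/\hbar}$. The momentum wave function of $\psi$ is $\hat\psi$. We use units in which position and momentum have the same dimension, and write $h_0,h_1,\dots$ for the Hermite functions, the normalized eigenvectors of $Q^2+P^2$. Then $|\hat h_n|=|h_n|$.

An observable is a normalized positive operator measure, and it is \emph{sharp} if it is projection valued. For an observable $E$, a state $\rho$ and a bounded function $f$ we put $\rho^E(X)=\tr{\rho E(X)}$ and $E[f]=\int f\,dE$. The marginals of an observable $M$ on $\R^2$ are $M_1,M_2$. Finally, $J_{x;w}=[x-\frac w2,x+\frac w2]$.

\subsection{Error bar width and resolution width}

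Let $E$ be $\sfq$ or $\sfp$, let $E_1$ be an observable on $\R$, and let $\veps\in(0,1)$, $\delta>0$. The \emph{error} and the \emph{error bar width} \cite{BuPe07}, and the \emph{resolution width} \cite{CaHeTo07}, are
\begin{align*}
\W_{\veps,\delta}(E_1,E)&=\inf\{w>0\,|\,\forall x\ \forall\rho:\ \rho^E(J_{x;\delta})=1\Rightarrow\rho^{E_1}(J_{x;w})\ge1-\veps\},\\
\W_\veps(E_1,E)&=\inf_{\delta>0}\W_{\veps,\delta}(E_1,E),\\
\gamma_\veps(E_1)&=\inf\{w>0\,|\,\forall x\ \exists\rho:\ \rho^{E_1}(J_{x;w})\ge1-\veps\},
\end{align*}
with $\inf\emptyset=\infty$. The error increases with $\delta$, and it suffices to test it on vector states. The definitions give at once \cite[Proposition 1]{BuPe07}
\begin{equation}\label{gamma-w}
\gamma_\veps(E_1)\le\W_\veps(E_1,E).
\end{equation}
We call $M$ an \emph{approximate joint observable} if $\W_{\veps,\delta}(M_1,\sfq)$ and $\W_{\veps,\delta}(M_2,\sfp)$ are finite for all $\veps$ and all $\delta$. Such an $M$ is an approximate joint observable in each of the senses used in \cite{BuPe07}.

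\subsection{The Landau--Pollak constant}

For bounded intervals $X,Y$, the number $\|\sfq(X)\sfp(Y)\|^2$ depends only on $c=|X||Y|/2\pi\hbar$. We denote it by $\lambda(c)$. It is the largest eigenvalue of the integral operator on $L^2(-\frac12,\frac12)$ with kernel $\sin(\pi c(x-y))/\pi(x-y)$. The function $\lambda$ is an increasing bijection of $[0,\infty)$ onto $[0,1)$, and $\lambda(c)<c$ for $c>0$ \cite{SlPo61,LaPo61}. (The parameter used in those papers is $\pi c/2$.) For $u,v\in[0,1]$ put
\[
K(u,v)=\begin{cases}\big(\sqrt{(1-u)(1-v)}-\sqrt{uv}\,\big)^2&\text{if }u+v<1,\\ 0&\text{if }u+v\ge1,\end{cases}
\]
and define, for $\veps_1,\veps_2\in(0,1)$,
\begin{equation}\label{C}
C(\veps_1,\veps_2)=\lambda^{-1}\big(K(\veps_1,\veps_2)\big).
\end{equation}
Uffink's bound is $2\pi\hbar K$, and $C>K\ge(1-\veps_1-\veps_2)^2$ whenever $\veps_1+\veps_2<1$.

Write $u=\sin^2\alpha$, $v=\sin^2\beta$ and $\lambda=\cos^2\theta$, with angles in $[0,\frac\pi2]$. The expression $u+v+2\sqrt{\lambda uv}$ is strictly increasing in $\alpha$ and in $\beta$, and it equals $\sin^2\theta$ when $\alpha+\beta=\theta$. Hence the inequality
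\begin{equation}\label{LP}
u+v+2\sqrt{\lambda uv}\ge1-\lambda
\end{equation}
is equivalent to $\alpha+\beta\ge\theta$, and so to $\lambda\ge K(u,v)$. Its left hand side is concave in $(u,v)$. The following lemma is due to Landau and Pollak \cite{LaPo61} and Lenard \cite{Lenard72}.

\begin{lemma}\label{lem:LP}
Let $E,F$ be projections with $\|EF\|^2\le\lambda\le1$, and let $\rho$ be a state. Then $u=1-\tr{\rho E}$ and $v=1-\tr{\rho F}$ satisfy (\ref{LP}).
\end{lemma}

\begin{proof}
By concavity we may take $\rho=\kb\psi$. If $E\psi=0$ or $F\psi=0$, then $\alpha+\beta\ge\frac\pi2\ge\theta$. Otherwise the rays through $E\psi$ and $F\psi$ make angles $\alpha$ and $\beta$ with the ray through $\psi$, and an angle of at least $\theta$ with each other. The triangle inequality for angles gives $\alpha+\beta\ge\theta$.
\end{proof}

\section{Covariant phase space observables}

\subsection{Calibration}

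Every state $\bom$ generates a covariant observable
\[
G^\bom(Z)=\frac1{2\pi\hbar}\int_ZW(q,p)\,\bom\,W(q,p)^*\,dq\,dp .
\]
The effect $G^\bom_1(X)$ is multiplication by $y\mapsto\bom^\sfq(y-X)$, and $G^\bom_2$ is given by $\bom^\sfp$ in the same way in the momentum representation (see, e.g., \cite{BuPe07}). Put $a(w)=\bom^\sfq(J_{0;w})$ for $w>0$ and $a(w)=0$ otherwise. This is a continuous function with limit $1$ at infinity. For a unit vector $\psi$ supported in $J_{x;\delta}$ we have
\begin{equation}\label{sandwich}
a(w-\delta)\le\ip{\psi}{G^\bom_1(J_{x;w})\psi}\le a(w+\delta).
\end{equation}
The same holds for momentum. In particular, $G^\bom$ is an approximate joint observable.

We say that an observable $N$ on $\R^2$ is \emph{of type $\bom$} if, for each $w>0$,
\[
\ip{\psi}{N_1(J_{x;w})\psi}\to\bom^\sfq(J_{0;w})\qquad(\delta\to0),
\]
uniformly over $x\in\R$ and over unit vectors $\psi$ supported in $J_{x;\delta}$, and if the corresponding statement holds for $N_2$ and momentum. By (\ref{sandwich}), $G^\bom$ is of type $\bom$.

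A state is \emph{regular} if its position and momentum densities are positive almost everywhere. For regular $\bom$ the function $a$ is strictly increasing on $(0,\infty)$. If $N$ is of type $\bom$, a width $w$ with $a(w)>1-\veps$ passes the calibration test for small $\delta$, while a width with $a(w)<1-\veps$ fails it for every $\delta$. Thus, for regular $\bom$, the error bar widths of any $N$ of type $\bom$ are the unique solutions of
\begin{equation}\label{type-width}
\bom^\sfq(J_{0;w_1})=1-\veps_1,\qquad\bom^\sfp(J_{0;w_2})=1-\veps_2 .
\end{equation}

\subsection{Covariant observables with prescribed widths}

\begin{proposition}\label{prop:cov}
Let $\veps_1,\veps_2\in(0,1)$ and $w_1,w_2>0$ satisfy $w_1w_2\ge2\pi\hbar\,C(\veps_1,\veps_2)$. There is a regular state $\bom$ for which (\ref{type-width}) holds and
\begin{equation}\label{norm-bound}
\|G^\bom_i(J_{x;w})\|<1-\veps_i\qquad(x\in\R,\ 0<w<w_i,\ i=1,2).
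\end{equation}
Consequently the error bar width and the resolution width of $G^\bom_i$ at level $1-\veps_i$ both equal $w_i$.
\end{proposition}

\begin{proof}
Put $E=\sfq(J_{0;w_1})$, $F=\sfp(J_{0;w_2})$ and $\lambda=\|EF\|^2=\cos^2\theta\in(0,1)$. Call a state $\bom$ \emph{centered} if $s=0$ maximizes both $\bom^\sfq(J_{s;w_1})$ and $\bom^\sfp(J_{s;w_2})$. Let $\mathcal C$ be the set of pairs $(1-\tr{\bom E},1-\tr{\bom F})$ with $\bom$ regular and centered. Both properties are preserved by mixing, so $\mathcal C$ is convex.

We first show that $\mathcal C$ contains the open arc of points $(\sin^2\alpha,\sin^2\beta)$ with $\alpha,\beta>0$ and $\alpha+\beta=\theta$, using the extremal functions of \cite{LaPo61}. Let $e$ be a unit eigenvector of the compact operator $EFE$ with eigenvalue $\lambda$, and put $f=Fe/\sqrt\lambda$. Then $\|f\|=1$, $Ef=\sqrt\lambda\,e$ and $\ip ef=\cos\theta$. The vector
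\[
\psi=\frac{\sin\beta}{\sin\theta}\,e+\frac{\sin\alpha}{\sin\theta}\,f
\]
has norm one, and $E\psi=(\cos\alpha)e$, $F\psi=(\cos\beta)f$. The functions $f$ and $\hat e$ are real analytic, and $\psi$, $\hat\psi$ are obtained from them by multiplication with positive step functions. Hence $\kb\psi$ is regular. It gives equality in (\ref{LP}), so a translate of either interval with larger probability would contradict Lemma~\ref{lem:LP}. Hence it is also centered.

Gaussian states with zero means are regular and centered, and by varying their variances we approach the points $(0,1)$, $(1,0)$ and $(1,1)$. So the closure of $\mathcal C$ contains all extreme points of the compact convex set $D\subset[0,1]^2$ defined by (\ref{LP}), and therefore contains $D$. A convex set in the plane contains the interior of its closure. Thus $\mathcal C$ contains the interior of $D$ as well as the open arc. The hypothesis says that $\lambda\ge K(\veps_1,\veps_2)$, so $(\veps_1,\veps_2)$ lies in one of these two sets. This gives a regular centered $\bom$ satisfying (\ref{type-width}).

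For $w<w_1$ we have $\|G_1^\bom(J_{x;w})\|=\max_s\bom^\sfq(J_{s;w})$. The maximum exists because the function is continuous and vanishes at infinity. Since $\bom^\sfq(J_{s;w})<\bom^\sfq(J_{s;w_1})\le1-\veps_1$ for every $s$, we obtain (\ref{norm-bound}) for $i=1$, and $i=2$ is the same. The last assertion follows from (\ref{gamma-w}), (\ref{type-width}) and (\ref{norm-bound}).
\end{proof}

\section{General observables on phase space}

Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
Let $\veps_1,\veps_2\in(0,1)$.
\begin{itemize}
\item[\rm(a)] Let $M$ be any observable on $\R^2$. If $\deq{M_1}$ and $\dep{M_2}$ are finite, then
\begin{equation}\label{main-ur}
\deq{M_1}\cdot\dep{M_2}\ge2\pi\hbar\,C(\veps_1,\veps_2).
\end{equation}
\item[\rm(b)] Conversely, let $w_1,w_2>0$ with $w_1w_2\ge2\pi\hbar\,C(\veps_1,\veps_2)$, and let $0\le g_i\le w_i$. There is an approximate joint observable $M$ with
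\[
\deq{M_1}=w_1,\quad\dep{M_2}=w_2,\quad\gamma_{\veps_1}(M_1)=g_1,\quad\gamma_{\veps_2}(M_2)=g_2 .
\]
\end{itemize}
\end{theorem}

Thus (\ref{gamma-w}) and (\ref{main-ur}) are the only constraints on the four widths. If $\veps_1+\veps_2<1$ and one error bar width vanishes, (a) forces the other to be infinite. If $\veps_1+\veps_2\ge1$, both can vanish: measure $\sfq$ with probability $1-\veps_1$ and $\sfp$ otherwise, and report $0$ for the unmeasured quantity.

\begin{theorem}\label{thm:sharp}
Let $\bom$ be a regular state. There are an orthonormal basis $(e_n)$ of $\hi$ and points $z_n\in\R^2$ such that the sharp observable
\[
N(Z)=\sum_{n:\,z_n\in Z}\kb{e_n}
\]
is an approximate joint observable and, for every $\veps\in(0,1)$,
\[
\W_\veps(N_1,\sfq)=\W_\veps(G^\bom_1,\sfq),\quad\W_\veps(N_2,\sfp)=\W_\veps(G^\bom_2,\sfp),\quad\gamma_\veps(N_1)=\gamma_\veps(N_2)=0 .
\]
In particular, for $\veps_1+\veps_2<1$, equality in (\ref{main-ur}) is attained by a pair of commuting sharp observables.
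\end{theorem}

\subsection{The lower bound}

We prove more than Theorem~\ref{thm:main}(a). Let a measurement have an arbitrary outcome space $(\Omega,\Sigma)$, and let each outcome $\omega$ be reported together with confidence sets $A_\omega$ for position and $B_\omega$ for momentum. We assume that these are the sections of measurable sets $A,B\subset\Omega\times\R$, and we write $A^x=\{\omega\,|\,x\in A_\omega\}$ and $B^p=\{\omega\,|\,p\in B_\omega\}$.

The idea is to apply the measurement to one half of an entangled pair, as Miyadera did in finite dimensions \cite{Miyadera11}. The maximally entangled state is replaced here by a normalizable state of Einstein--Podolsky--Rosen type, written as an integral kernel, in which both correlations hold to within $\delta/2$ with certainty. No invariant mean is needed.

\begin{proposition}\label{prop:sets}
Let $M$ be an observable on $(\Omega,\Sigma)$. Suppose that for some $\delta>0$, all $x,p\in\R$ and all states $\rho$,
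\[
\rho^\sfq(J_{x;\delta})=1\Rightarrow\rho^M(A^x)\ge1-\veps_1,\qquad
\rho^\sfp(J_{p;\delta})=1\Rightarrow\rho^M(B^p)\ge1-\veps_2 .
\]
Then $\sup_\omega\|\sfq(A_\omega)\sfp(B_\omega)\|^2\ge K(\veps_1,\veps_2)$.
\end{proposition}

\begin{proof}
Choose Schwartz functions $f,g$ of norm one such that $\hat f$ and $g$ are supported in $J_{0;\delta}$. Let $T$ be the operator with kernel $f(x)g(x-y)$, so that $\tr{T^*T}=1$. Put
\[
\psi_y(x)=f(x)g(x-y),\qquad\chi_p(x)=\hat g(p)\,e^{ipx/\hbar}f(x).
\]
Then $\psi_y$ is supported in $J_{y;\delta}$, $\hat\chi_p$ is supported in $J_{p;\delta}$, and $T\varphi=\int\varphi(y)\psi_y\,dy=\int\hat\varphi(p)\chi_p\,dp$. It follows that
\begin{equation}\label{two-ensembles}
T\sfq(X)T^*=\int_X\kb{\psi_y}\,dy,\qquad T\sfp(Y)T^*=\int_Y\kb{\chi_p}\,dp .
\end{equation}

The map $Z\mapsto T^*M(Z)T$ is a measure with values in the positive trace class operators, and its trace is a probability measure $\mu$ on $\Omega$. The trace class is a separable dual space and so has the Radon--Nikodym property \cite[Ch.~III]{DiUh77}. Hence there is a measurable family of states $\rho_\omega$ with $T^*M(Z)T=\int_Z\rho_\omega\,\mu(d\omega)$. For every measurable $\Gamma\subset\Omega\times\R$,
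\[
\int\rho_\omega^\sfq(\Gamma_\omega)\,\mu(d\omega)=\int\ip{\psi_y}{M(\Gamma^y)\psi_y}\,dy .
\]
Indeed, both sides are probability measures in $\Gamma$, and by (\ref{two-ensembles}) both equal $\tr{M(Z)T\sfq(X)T^*}$ for $\Gamma=Z\times X$.

Take $\Gamma=A$. By hypothesis the right hand side is at least $(1-\veps_1)\int\|\psi_y\|^2dy=1-\veps_1$. So $u_\omega=1-\rho_\omega^\sfq(A_\omega)$ has $\mu$-mean at most $\veps_1$. Using the vectors $\chi_p$ in the same way, $v_\omega=1-\rho_\omega^\sfp(B_\omega)$ has mean at most $\veps_2$.

Let $\lambda$ be the supremum in the statement. By Lemma~\ref{lem:LP}, each pair $(u_\omega,v_\omega)$ satisfies (\ref{LP}). Integrating and applying the Cauchy--Schwarz inequality, we get $\veps_1+\veps_2+2\sqrt{\lambda\veps_1\veps_2}\ge1-\lambda$, that is, $\lambda\ge K(\veps_1,\veps_2)$.
\end{proof}

\begin{corollary}\label{cor:adaptive}
If, in addition, all $A_\omega$ and $B_\omega$ are bounded intervals, then
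\[
\sup_\omega|A_\omega||B_\omega|\ge2\pi\hbar\,C(\veps_1,\veps_2).
\]
\end{corollary}

This is immediate from (\ref{C}) and the monotonicity of $\lambda$. Abreu and Speckbacher have shown in a recent preprint \cite[Theorem 1.1]{AbSp26} that $\|\sfq(X)\sfp(Y)\|^2\le\lambda(|X||Y|/2\pi\hbar)$ whenever one of $X,Y$ is a bounded interval and the other is any Borel set of finite measure. By their theorem, the corollary also holds if for each $\omega$ one of the two confidence sets is only assumed to have finite measure. We do not use this extension below.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $w_1>\deq{M_1}$ and $w_2>\dep{M_2}$. For small $\delta$, the sets $A_{(q,p)}=J_{q;w_1}$ and $B_{(q,p)}=J_{p;w_2}$ satisfy the hypothesis of Proposition~\ref{prop:sets}. So $w_1w_2\ge2\pi\hbar C(\veps_1,\veps_2)$, and we let $w_1,w_2$ decrease to the error bar widths.
\end{proof}

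\subsection{A subspace that calibration does not see}

The remaining assertions rest on the fact that an observable can be altered at will on a suitable infinite dimensional subspace without changing its error bars.

The Hermite functions satisfy $\sup_x|h_n(x)|=O(n^{-1/12})$ \cite[Sec.~8.91]{Szego}. Put $k_n=h_{2^n}$ for $n\ge1$. Let $\Pi$ be the projection onto their closed span, and let $\Pi^\perp=I-\Pi$. The series $r(x)=\sum_n|k_n(x)|^2$ converges uniformly, so $r$ is continuous and vanishes at infinity. For a bounded interval $J$, the Hilbert--Schmidt norms satisfy
\begin{equation}\label{HS}
\|\Pi\sfq(J)\|_2^2=\|\Pi\sfp(J)\|_2^2=\int_Jr(x)\,dx .
\end{equation}

Next, enumerate the half-open unit squares of the integer grid and divide the $n$-th one into $n^2$ equal half-open squares. This partitions $\R^2$ into \emph{cells} $Z_1,Z_2,\dots$. All cells have diameter less than $2$, and for each $\eta>0$ only finitely many have diameter greater than $\eta$.

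\begin{lemma}\label{lem:invisible}
Let $G=G^\bom$, and let $N$ be an observable on $\R^2$ such that
\begin{equation}\label{compress}
\Pi^\perp N(Z_j)\Pi^\perp=\Pi^\perp G(Z_j)\Pi^\perp\qquad\text{for all }j.
\end{equation}
Then $N$ is of type $\bom$ and is an approximate joint observable.
\end{lemma}

\begin{proof}
We treat position; the argument for momentum is identical. Write $\|\psi\|_{N,S}=\|N(S)^{1/2}\psi\|$, and similarly for $G$. If $S$ is a union of cells, these two seminorms agree on $\Pi^\perp\psi$, so that
\begin{equation}\label{seminorm}
\big|\,\|\psi\|_{N,S}-\|\psi\|_{G,S}\big|\le\|\Pi\psi\|_{N,S}+\|\Pi\psi\|_{G,S}\le2\|\Pi\psi\| .
\end{equation}
From now on $\psi$ is a unit vector supported in $J_{x;\delta}$, and $S_w$ denotes the strip $J_{x;w}\times\R$.

\emph{Type.} Fix $w>0$ and $0<\eta<w/2$. The union $U_\eta$ of the cells of diameter greater than $\eta$ lies in some square $[-R,R]^2$. Therefore
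\[
\ip{\psi}{G(U_\eta)\psi}\le\tr{G(U_\eta)\sfq(J_{x;\delta})}\le\frac{2R}{2\pi\hbar}\int_\R\bom^\sfq(J_{x-q;\delta})\,dq=\frac{R\delta}{\pi\hbar}.
\]
Let $S^-$ be the union of the cells contained in $S_w$, and $S^+$ the union of the cells meeting $S_w$. Then
\[
S_{w-2\eta}\setminus U_\eta\subset S^-\subset S_w\subset S^+\subset S_{w+2\eta}\cup U_\eta .
\]
By (\ref{HS}) and (\ref{seminorm}), the probabilities of $S^\pm$ under $N$ and under $G$ differ by at most $4\|\Pi\psi\|\le4(\delta\sup r)^{1/2}$. With (\ref{sandwich}) this gives
\[
a(w-2\eta-\delta)-t\le\ip{\psi}{N_1(J_{x;w})\psi}\le a(w+2\eta+\delta)+t,\qquad t=\frac{R\delta}{\pi\hbar}+4(\delta\sup r)^{1/2}.
\]
These bounds do not depend on $x$ or $\psi$. Letting first $\delta\to0$ and then $\eta\to0$ shows that $N$ is of type $\bom$.

\emph{Finite errors.} Now fix $\delta$ and $\eta>0$, and let $w$ be large. The complement $S$ of $S^-$ is a union of cells. It contains the complement of $S_w$ and is disjoint from $S_{w-4}$. By (\ref{sandwich}), $\|\psi\|_{G,S}^2\le1-a(w-4-\delta)\le\eta^2$ for large $w$.

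Choose $R'$ such that $\int_{J_{x;\delta}}r\le\eta^2$ for $|x|>R'$. For such $x$, both $\|\Pi\psi\|_{N,S}$ and $\|\Pi\psi\|_{G,S}$ are at most $\eta$. For $|x|\le R'$, the vector $\Pi\psi$ lies in the image of the unit ball under the compact operator $\Pi\sfq(J_{0;2R'+\delta})$, and $S$ lies in the set $\{|q|>\frac w2-2-R'\}$. The effects of this set under $N$ and $G$ tend strongly to zero as $w\to\infty$, hence uniformly on that relatively compact image. So both seminorms are again at most $\eta$ for large $w$.

By (\ref{seminorm}), there is a $w$ such that $\ip{\psi}{N_1(J_{x;w})\psi}\ge1-9\eta^2$ for all $x$ and all $\psi$ under consideration. As $\eta$ was arbitrary, $\W_{\veps,\delta}(N_1,\sfq)<\infty$ for every $\veps$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Take $\bom$ from Proposition~\ref{prop:cov}, and let $(q_n,p_n)$ be a dense sequence in $\R^2$. Let $\sigma_n$ be the product of the uniform distributions on $J_{q_n;\ell_1}$ and $J_{p_n;\ell_2}$, where $\ell_i=g_i/(1-\veps_i)$. A factor with $\ell_i=0$ is understood as a point mass. Define
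\[
M(Z)=\Pi^\perp G^\bom(Z)\Pi^\perp+\sum_n\sigma_n(Z)\kb{k_n}.
\]
By Lemma~\ref{lem:invisible} and (\ref{type-width}), $M$ is an approximate joint observable with error bar widths $w_1,w_2$.

If $w>g_1$ and $x\in\R$, choose $q_n$ close to $x$. Then $\ip{k_n}{M_1(J_{x;w})k_n}=\sigma_n(J_{x;w}\times\R)>1-\veps_1$. If $0<w<g_1$, the block structure of $M$ and (\ref{norm-bound}) give
\[
\|M_1(J_{x;w})\|\le\max\{\|G_1^\bom(J_{x;w})\|,\,w/\ell_1\}<1-\veps_1 .
\]
Hence $\gamma_{\veps_1}(M_1)=g_1$, and likewise $\gamma_{\veps_2}(M_2)=g_2$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use $\Pi\hi$ as the auxiliary space of a Naimark dilation. Let $\ki=\bigoplus_j\ki_j$ with $\ki_j=\hi\oplus\hi$, and define an isometry from $\Pi^\perp\hi$ into $\ki$ by
\[
\psi\mapsto\big((G^\bom(Z_j)^{1/2}\psi,\,0)\big)_{j}.
\]
Both $\Pi\hi$ and the orthogonal complement of the range are separable and infinite dimensional. So the isometry extends to a unitary $U:\hi\to\ki$.

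For each $j$ choose an orthonormal basis $(b_{jl})_l$ of $\ki_j$ and a sequence $(z_{jl})_l$ of distinct points of $Z_j$ that is dense in $Z_j$. Let $N$ be the sharp observable defined by the basis $e_{jl}=U^*b_{jl}$ and the points $z_{jl}$. Then $UN(Z_j)U^*$ is the projection onto $\ki_j$, so (\ref{compress}) holds. By Lemma~\ref{lem:invisible} and (\ref{type-width}), $N$ is an approximate joint observable with the same error bar widths as $G^\bom$.

The points $z_{jl}$ are dense in $\R^2$. Hence $N_i(J_{x;w})$ is a nonzero projection for all $x$ and $w>0$, and the resolution widths vanish. The last assertion follows by taking $\bom$ from Proposition~\ref{prop:cov} with $w_1w_2=2\pi\hbar C(\veps_1,\veps_2)$.
\end{proof}

\subsection{Comparison with earlier results}

For approximate joint observables, (\ref{main-ur}) could also be obtained by inserting the exact Landau--Pollak inequality into the averaging argument of \cite{BuPe07}. That argument uses finite error bars at all confidence levels to exclude weight at infinity. Proposition~\ref{prop:sets} needs only one pair of levels, and no group structure on the outcomes.

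The gain over (\ref{bp1}) is unbounded. Fuchs \cite{Fuchs64} proved that $1-\lambda(c)\sim2\sqrt2\,\pi\sqrt c\,e^{-\pi c}$ as $c\to\infty$. For small $s=\veps_1+\veps_2$, the quantity $1-K(\veps_1,\veps_2)$ lies between constant multiples of $s$. Therefore
\[
2\pi\hbar\,C(\veps_1,\veps_2)=\hbar\Big(2\ln\frac1s+\ln\ln\frac1s+O(1)\Big)\qquad(s\to0).
\]
For example, the tabulated value $\lambda(8/\pi)\approx0.99589$ \cite{SlPo61} shows that error bars at confidence $99.9\%$ have a product greater than $16\hbar$. The earlier bounds are below $6.3\hbar$.

In \cite{BuPe07}, relation (\ref{bp2}) is deduced from the assertion, whose proof is omitted there, that averaging $M$ over phase space translations does not increase its resolution widths. This is the step that fails. The definition of $\gamma_\veps(M_1)$ asks for only one good state for each position interval, and the momentum translates of that state need not be good.

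Commuting substitutes for $Q$ and $P$ were first proposed by von Neumann \cite[Sec.~V.4]{vN32}. Theorem~\ref{thm:sharp} is related in spirit to Bourgain's orthonormal basis whose members all come close to minimal uncertainty \cite{Bourgain88}, which also exploits the room available far out in phase space. His theorem concerns the spreads of the basis vectors, whereas ours concerns the errors of the associated measurement.

\section{Unsharpness of uniform approximations}

We now look for a valid form of the principle behind (\ref{bp2}). Call $E_1$ a \emph{uniform approximation} to $E\in\{\sfq,\sfp\}$ if
\[
\sup_{\delta>0}\big(\W_{\veps,\delta}(E_1,E)-\delta\big)<\infty\qquad\text{for every }\veps\in(0,1).
\]
The marginals of every $G^\bom$ have this property, by (\ref{sandwich}). So does every observable at finite Werner distance from $E$, by the proof of \cite[Proposition 5]{BuPe07}.

Uniformity does not rescue (\ref{bp2}). Cover the plane by a grid of half-open squares $Z$ so large that $\|G^\bom(Z)\|>1-\min(\veps_1,\veps_2)$. Choose one point in each square in such a way that the first coordinates of these points are dense in $\R$, and so are the second coordinates. Measure $G^\bom$ and report the chosen point of the square in which the outcome falls. Outcomes move by a bounded amount, so the marginals are uniform approximations. Their resolution widths at levels $1-\veps_1$ and $1-\veps_2$ are zero.

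We therefore use a different indicator of unsharpness. Let $\Lambda$ be the set of bounded real functions on $\R$ with Lipschitz constant at most $1$, and put
\[
\nu(E_1)=\sup_{f\in\Lambda}\big\|E_1[f^2]-E_1[f]^2\big\|^{1/2}.
\]
This is a version of the intrinsic noise of \cite{BuHeLa07} that involves only bounded operators. It vanishes for sharp observables. Lipschitz maps do not increase variances, so $\nu(G^\bom_1)$ and $\nu(G^\bom_2)$ are at most the standard deviations of $\bom^\sfq$ and $\bom^\sfp$.

\begin{theorem}\label{thm:noise}
Let $E_1,E_2$ be uniform approximations to $\sfq,\sfp$. Then
\begin{equation}\label{comm}
\kappa:=\sup_{f,g\in\Lambda}\big\|\,[E_1[f],E_2[g]]\,\big\|\ge\hbar .
\end{equation}
If $E_1,E_2$ are the marginals of an observable on $\R^2$, then $\nu(E_1)$ and $\nu(E_2)$ are nonzero and
\begin{equation}\label{noise-ur}
\nu(E_1)\cdot\nu(E_2)\ge\hbar/2 .
\end{equation}
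Both bounds are attained by the marginals of $G^\bom$ with $\bom=\kb{h_0}$.
\end{theorem}

Noise relations like (\ref{noise-ur}) are known for unbiased joint measurements \cite{ArGo88,Ozawa04} and for covariant ones \cite{BuHeLa07}. Neither property is assumed here. The proof uses the Fredholm index, a standard obstruction to commuting approximants \cite{BDF73}, and makes it quantitative by counting singular values. For $L>0$ let $f_L(x)=\max\{-L,\min\{x,L\}\}$.

\begin{lemma}\label{lem:macro}
If $E_1$ is a uniform approximation to $\sfq$, then $\|E_1[f_L]-f_L(Q)\|=o(L)$ as $L\to\infty$. The same holds for momentum.
\end{lemma}

\begin{proof}
Fix $\veps\in(0,1)$ and $n\in\N$. By uniformity there is an $s<\infty$ with the following property: a unit vector supported in any bounded interval gives an outcome within distance $s$ of that interval with probability at least $1-\veps$. This extends to half-lines, because compactly supported vectors are dense.

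Split $\R$ into the two half-lines $|x|>L$ and $n$ intervals of length $2L/n$. Call these sets $X_j$, and let $c_j$ be a value of $f_L$ on $X_j$. Then $|f_L-c_j|$ is at most $2L/n$ on $X_j$, at most $2L/n+s$ within distance $s$ of $X_j$, and at most $2L$ everywhere. For $\psi_j=\sfq(X_j)\psi$, the inequality $E_1[f]^2\le E_1[f^2]$ gives
\[
\|(E_1[f_L]-c_j)\psi_j\|^2\le\big((2L/n+s)^2+4L^2\veps\big)\|\psi_j\|^2 .
\]
Also $\sum_j\|\psi_j\|\le\sqrt{n+2}\,\|\psi\|$ and $\|f_L(Q)-\sum_jc_j\sfq(X_j)\|\le2L/n$. Hence
\[
\limsup_{L\to\infty}\frac{\|E_1[f_L]-f_L(Q)\|}{L}\le2\sqrt{(n+2)(n^{-2}+\veps)}+\frac2n .
\]
Let $\veps\to0$ and then $n\to\infty$.
\end{proof}

\medskip
In the rest of this section $G=G^\bom$ with $\bom=\kb{h_0}$. We write $z=q+ip$ and $|z\rangle=W(q,p)h_0$, so that
\begin{equation}\label{coherent}
\ip{h_n}{z}=\frac{e^{-|z|^2/4\hbar}}{\sqrt{n!}}\Big(\frac{z}{\sqrt{2\hbar}}\Big)^n,\qquad|\ip{z}{z'}|=e^{-|z-z'|^2/4\hbar}.
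\end{equation}
The next lemma is a standard estimate for Toeplitz operators (compare \cite{BeCo86}).

\begin{lemma}\label{lem:toeplitz}
If $\Phi:\mathbb C\to\mathbb C$ is bounded with Lipschitz constant at most $1$, then $G[\Phi]^*G[\Phi]$ and $G[\Phi]G[\Phi]^*$ differ from $G[|\Phi|^2]$ by at most $4\pi\hbar$ in norm.
\end{lemma}

\begin{proof}
The formula $(V\psi)(z)=\ip z\psi$ defines an isometry into $L^2(\R^2,dq\,dp/2\pi\hbar)$, and $G[\Phi]=V^*\Phi V$. Thus $G[|\Phi|^2]-G[\Phi]^*G[\Phi]=R^*R$, where $R=(I-VV^*)\Phi V=[\Phi,VV^*]V$. The kernel of the commutator is bounded in modulus by $|z-z'|e^{-|z-z'|^2/4\hbar}$, so the Schur test gives $\|R\|\le2\sqrt{\pi\hbar}$. For the other product, replace $\Phi$ by $\bar\Phi$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{thm:noise}]
Put $X=E_1[f_L]+iE_2[f_L]$ and $\Phi_0(z)=f_L(q)+if_L(p)$. Applying Lemma~\ref{lem:macro} to $E_1,E_2$ and to $G_1,G_2$, we get
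\begin{equation}\label{close}
\|X-G[\Phi_0]\|=o(L).
\end{equation}

\emph{Step 1: $X$ is Fredholm of index $1$ for large $L$.} Let $\Phi_1(z)=z\min\{1,L/|z|\}$ and $\Phi_t=(1-t)\Phi_0+t\Phi_1$ for $t\in[0,1]$. The maps $\Phi_0$ and $\Phi_1$ send $z$ to the nearest point of a square and of a disc, respectively, so each $\Phi_t$ has Lipschitz constant at most $1$. For $|z|\ge\sqrt2L$ we have $\mathrm{Re}(\bar z\,\Phi_t(z))\ge|z|L/\sqrt2$, and hence $|\Phi_t(z)|^2\ge L^2/2$.

The effects of $G$ on bounded sets are trace class. So $G[|\Phi_t|^2]\ge L^2/2$ modulo compact operators. By Lemma~\ref{lem:toeplitz}, once $L^2\ge16\pi\hbar$, each $G[\Phi_t]$ is invertible in the Calkin algebra, with an inverse of norm at most $2/L$. By (\ref{close}), for large $L$ the operator $X$ is joined to $G[\Phi_0]$, and hence to $G[\Phi_1]$, by a path of Fredholm operators.

Integration in polar coordinates using (\ref{coherent}) shows that $G[\Phi_1]h_0=0$ and that $G[\Phi_1]h_{n+1}$ is a positive multiple of $h_n$. So $G[\Phi_1]$ has a one-dimensional kernel and an injective adjoint, and its index is $1$.

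\emph{Step 2: upper bound on singular values.} For a positive operator $A$ and $k\ge0$, let $\mu_k(A)$ be its $k$-th min-max value, that is, the supremum over closed subspaces of codimension $k$ of the infimum of $\ip{\psi}{A\psi}$ over their unit vectors. The operators $X^*X$ and $XX^*$ are unitarily equivalent on the complements of their kernels. By Step 1, the kernel of the first has one more dimension than that of the second. Hence $\mu_0(X^*X)=0$ and $\mu_{k+1}(X^*X)=\mu_k(XX^*)$. Since $\|XX^*-X^*X\|\le2\kappa$, induction gives
\begin{equation}\label{ladder}
\mu_k(X^*X)\le2\kappa k\qquad(k\ge1).
\end{equation}

\emph{Step 3: lower bound on singular values.} We have $|\Phi_0(z)|^2\ge\min\{|z|^2,L^2\}$ and $\|X\|\le2L$. Thus (\ref{close}) and Lemma~\ref{lem:toeplitz} give
\[
X^*X\ge G[\min\{|z|^2,L^2\}]-o(L^2).
\]
By (\ref{coherent}), the first operator on the right is diagonal in the basis $(h_n)$. Its $n$-th entry $d_n$ is the expectation of $\min\{2\hbar Y_n,L^2\}$, where $Y_n$ is a sum of $n+1$ independent exponential random variables of mean one. The $d_n$ increase with $n$, so $d_k$ is the $k$-th min-max value of this operator.

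Take $k=\lceil L^2/2\hbar\rceil$. As $Y_k$ has mean and variance $k+1$, we get $d_k\ge L^2-2\hbar\sqrt{k+1}$. Together with (\ref{ladder}) this yields $2\kappa k\ge L^2-o(L^2)$. Letting $L\to\infty$ proves (\ref{comm}).

\emph{Step 4: noise.} Let $E_1,E_2$ be the marginals of $M$, and let $M=V^*\tilde MV$ be a Naimark dilation. For $f,g\in\Lambda$ put $R_1=(I-VV^*)\tilde M_1[f]V$ and $R_2=(I-VV^*)\tilde M_2[g]V$. Then $R_1^*R_1=E_1[f^2]-E_1[f]^2$, so $\|R_1\|\le\nu(E_1)$, and likewise $\|R_2\|\le\nu(E_2)$. The operators $\tilde M_1[f]$ and $\tilde M_2[g]$ commute, whence
\[
[E_1[f],E_2[g]]=R_2^*R_1-R_1^*R_2 .
\]
If either $\nu(E_i)$ were zero, all these commutators would vanish, contrary to (\ref{comm}). So both are nonzero, and $\hbar\le\kappa\le2\nu(E_1)\nu(E_2)$. For the marginals of $G$ we have $\nu(G_i)\le\sqrt{\hbar/2}$, which forces equality throughout.
\end{proof}

\section{Conclusion}

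The error bar widths of any joint measurement of position and momentum are subject to the Landau--Pollak bound $2\pi\hbar\,C(\veps_1,\veps_2)$, and every pair of positive widths that respects this bound occurs. Letting the lengths of the error bars depend on the outcome brings no advantage. We have not determined the optimal bound in terms of Lebesgue measure when neither confidence set is an interval. Proposition~\ref{prop:sets} reduces a lower bound for that case to maximizing $\|\sfq(X)\sfp(Y)\|$ over pairs of sets of given measure.

Finite error bars, even optimal ones, do not force any unsharpness: the resolution widths are constrained only from above, and the measurement can be projection valued. If the calibration holds uniformly on all scales, then the two approximators cannot commute, and joint measurability requires intrinsic noise with a product of at least $\hbar/2$.

\end{document}
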